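\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Lusin Approximation for Generic Distributions]{Lusin Approximation for Horizontal Curves of Generic Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Lusin approximation of horizontal curves by $C^{1}$ horizontal curves is a generic property of rank $k$ distributions in dimension $n>k$ if and only if $k\geq 3$ and $n\leq k^{2}-k+1$. Above this dimension we characterize the generic distributions which have the property. A bracket generating distribution of rank two has it exactly when $n=3$ and the distribution is locally a confoliation. In higher rank the property is not Borel.
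\end{abstract}
\maketitle

\section{Introduction}

An absolutely continuous curve in $\R^{n}$ can be made $C^{1}$ by changing it on a set of arbitrarily small measure. Suppose the curve is horizontal, that is, tangent almost everywhere to a given distribution of $k$-planes. If the change can always be made without losing horizontality, we say that the distribution has the Lusin property (Definition \ref{lusin}).

Speight \cite{Spe16} proved that the Heisenberg groups have this property and that the Engel group does not. The positive result was extended to Carnot groups of step 2 by Le Donne and Speight \cite{LS16}, and to pliable Carnot groups by Juillet and Sigalotti \cite{JS17}. Sacchelli and Sigalotti \cite{SS18} extended it to all distributions of step 2, and to equiregular distributions all of whose tangent groups are strongly pliable. The last two papers, like \cite{Zim18}, obtain it from a Whitney extension theorem. In the other direction, Speight and Zimmerman \cite{SZ26a, SZ26b} found, in free Carnot groups of step at least 3, Lipschitz curves which meet every $C^{1}$ horizontal curve in a null set. They had shown earlier that the Engel group has no such curve \cite{SZ25}.

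The two examples of \cite{Spe16} are contact and Engel structures. These are the local models, at typical points, of generic distributions of their rank and dimension. We ask what happens for an arbitrary rank $k$ and dimension $n$, where $2\leq k<n$.

We show that the Lusin property is generic if and only if
\[k\geq 3\qquad\mbox{and}\qquad n\leq k^{2}-k+1\]
(Theorem \ref{positive}, Theorem \ref{negative} and Corollary \ref{threshold}). Once $n>k(k+1)/2$, no distribution has step 2 and non-pliable tangent groups cannot always be removed by perturbation (Remark \ref{stable}), so the positive statement does not follow from the results above. For $n\geq k^{2}-k+2$, a generic distribution has the Lusin property exactly when it satisfies an explicit condition on brackets of length three. In all these dimensions, apart from the Engel case $(k,n)=(2,4)$, a nonempty open set of distributions has a Lipschitz horizontal curve which meets every $C^{1}$ horizontal curve in a null set. For $n\geq k(3k-1)/2$ a generic distribution has one.

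We then ask whether the Lusin property can be characterized without genericity. In rank two it can: a bracket generating distribution has the property if and only if $n=3$ and it is locally a confoliation (Theorem \ref{ranktwo}). In each higher rank we prove that there is no characterization by a pointwise condition on infinite jets, and none by a Borel condition (Theorem \ref{nocriterion}).

The proof of Theorem \ref{positive} follows \cite{Spe16} in interpolating across the gaps of a large compact set. As in \cite{SZ25}, we only need information about directions which the curve actually uses. A second variation argument shows that interpolation is possible except in certain critical directions. The main step is to prove that, for a generic distribution, every horizontal curve avoids these directions at almost all times. A curve which follows them for positive time must be tangent to the locus where they occur. Repeating this observation forces the jets of the distribution into sets of arbitrarily large codimension. This way of using jet spaces comes from work of Agrachev and Gauthier \cite{AG01} and Chitour, Jean and Tr\'elat \cite{CJT06} on singular curves. There a covector solves a differential equation along the curve, and no bound on $n$ is needed. Our covectors satisfy no such equation, and the bound on $n$ is sharp.

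For Theorem \ref{negative} we replace the monotone coordinate of the Engel group by functions which are monotone up to an error of order four. We insert small detours at many scales, as in \cite{Spe16, SZ26a}, and use Baire's theorem to organize the iteration.

We finish the introduction with the conventions used throughout. The manifold $M$ is smooth, connected and of dimension $n$, and a distribution $\Delta$ is a smooth subbundle of $TM$ of rank $k$. We always assume $2\leq k<n$ and write
\[m=n-k,\qquad N=k(k-1)/2.\]
The space $\D_{k}(M)$ of these distributions carries the Whitney $C^{\infty}$ topology. A property is \emph{generic} if it holds on an open dense subset of $\D_{k}(M)$.

\begin{definition}\label{lusin}
A curve $\gamma\colon[0,1]\to M$ is \emph{horizontal} if it is absolutely continuous and $\gamma'\in\Delta$ almost everywhere. It has \emph{Lusin approximations} if for every $\varepsilon>0$ there is a $C^{1}$ horizontal curve $\Gamma\colon[0,1]\to M$ with
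\[\Leb^{1}(\{t:\Gamma(t)\neq\gamma(t)\mbox{ or }\Gamma'(t)\neq\gamma'(t)\})<\varepsilon.\]
The distribution has the \emph{Lusin property} if every horizontal curve has Lusin approximations.
\end{definition}

Given a local frame $X_{1},\ldots,X_{k}$ of $\Delta$ and $u\in\R^{k}$, put $X_{u}=\sum u_{i}X_{i}$. If $\gamma'(t)=X_{u(t)}(\gamma(t))$ almost everywhere, we call $u$ the \emph{control} of $\gamma$ and $\gamma$ a \emph{trajectory} of $u$. We write $\Delta^{j}_{p}$ for the span at $p$ of the brackets of length at most $j$ of the frame. The distribution is \emph{bracket generating} if for each $p$ some $\Delta_{p}^{j}$ equals $T_{p}M$. In that case the Chow--Rashevskii theorem \cite{ABB} applies: any two points of a connected domain of the frame are joined inside it by a finite concatenation of integral curves of the fields $\pm X_{i}$, and nearby points are joined by short concatenations. In particular the Carnot--Carath\'eodory distance $d$, defined using any Riemannian metric, induces the topology of $M$.

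\begin{remark}
Two questions remain open. First, we do not find for every $k$ the least dimension from which failure of the Lusin property is generic on $\R^{n}$. Theorem \ref{negative} places it between $3N+1$ and $3N+k$. It equals $3N+1$ when $k$ is a power of two and $3N+k$ when $k=3$. Second, Theorem \ref{nocriterion} does not exclude a characterization for real analytic distributions.
\end{remark}

\section{Lusin Approximation for Generic Distributions}

Suppose $\lambda\in T_{p}^{*}M$ annihilates $\Delta_{p}^{2}$. For $a,b,c\in\R^{k}$ put
\[\tau_{\lambda}(a,b,c)=\lambda([X_{a},[X_{b},X_{c}]](p)).\]
By the Leibniz rule, this depends only on $\lambda$ and the vectors $X_{a}(p)$, $X_{b}(p)$, $X_{c}(p)$. By the Jacobi identity, $\tau_{\lambda}$ lies in the space $\W$ of trilinear forms on $\R^{k}$ which are skew in the last two arguments and have zero cyclic sum.

\begin{definition}\label{critical}
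A nonzero vector $X_{u}(p)$ is \emph{critical} if there is a covector $\lambda\neq0$ which annihilates $\Delta_{p}^{2}$ and satisfies $\tau_{\lambda}(u,\cdot,\cdot)=0$. In that case
\[Q(w)=\tau_{\lambda}(w,w,u)\]
is a quadratic form on $\R^{k}/\R u$. The vector is \emph{semidefinite} if $\lambda$ can be chosen with $Q\geq0$, and \emph{definite} if $\lambda$ can be chosen with $Q$ positive definite.
\end{definition}

These are pointwise forms of the Goh and generalized Legendre conditions. Distributions without critical vectors are the medium fat distributions of \cite{AS99}. In the Engel group, the direction followed by the counterexample of \cite{Spe16} is definite. The aim of this section is the following theorem.

\begin{theorem}\label{positive}
Suppose $k\geq3$ and $n\leq k^{2}-k+1$. Then a generic $\Delta\in\D_{k}(M)$ is bracket generating and has the Lusin property.
\end{theorem}

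We begin with the interpolation property we need. It is a pointwise analogue of pliability \cite{JS17, SS18}.

\begin{definition}\label{flexible}
A vector $X_{u_{0}}(p)$ is \emph{flexible} if for every $\eta>0$ there is $\delta>0$ with the following property. Suppose
\[0<r<\delta,\qquad \int_{0}^{r}|u-u_{0}|\leq\delta r,\qquad |u_{1}-u_{0}|\leq\delta,\]
where $u$ is a control on $[0,r]$ and $u_{1}\in\R^{k}$. Then there is a Lipschitz control $\tilde u$ on $[0,r]$ such that:
\begin{itemize}
\item $\tilde u(0)=u_{0}$, $\tilde u(r)=u_{1}$ and $|\tilde u-u_{0}|\leq\eta$.
\item The trajectories of $u$ and $\tilde u$ from $p$ have the same endpoint.
\end{itemize}
\end{definition}

The choice of frame does not matter. A change of frame multiplies controls by an invertible matrix which depends smoothly on position, and all the curves involved stay within $O(r)$ of $p$.

In the next two lemmas $\Delta$ is bracket generating and $U$ is a connected coordinate domain carrying a frame.

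\begin{lemma}\label{join}
Any two points of $U$ can be joined inside $U$, on any time interval, using a Lipschitz control with prescribed initial and final values. Moreover, zero vectors are flexible.
\end{lemma}

\begin{proof}
Consider a trajectory of a piecewise constant control with $L^{1}$ norm $\ell$. Given a time interval of length $r$, allot time to the pieces in proportion to their lengths, and traverse each with a tent function as speed. The new control is Lipschitz, vanishes at both ends, and is bounded by $2\ell/r$.

For the first statement, pass linearly between the prescribed values and $0$ on short initial and final intervals. In between, use the Chow--Rashevskii theorem and this reparameterization.

Now take the data of Definition \ref{flexible} with $u_{0}=0$. Let $\tilde u$ pass linearly from $0$ to $u_{1}$ on $[r/2,r]$, and let $q$ be the starting point from which this control reaches the endpoint of $u$. Then $p$ is joined to $q$ by a control of $L^{1}$ norm at most $5\delta r/4$. Approximate it by a piecewise constant control and correct the endpoint by a short concatenation. This gives a piecewise constant control of norm at most $2\delta r$ from $p$ to $q$. Reparameterizing on $[0,r/2]$, we obtain $|\tilde u|\leq8\delta$.
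\end{proof}

\begin{lemma}\label{glue}
Let $\gamma\colon[0,1]\to U$ be horizontal with control $u$. Let $K_{0}$ be a compact set of Lebesgue points of $u$ such that $u|_{K_{0}}$ is continuous. For $a<b$ in $K_{0}$ put
\[\rho(a,b)=\inf_{\tilde u}\ \sup_{[a,b]}|\tilde u-u(a)|,\]
where $\tilde u$ ranges over the Lipschitz controls on $[a,b]$ which agree with $u$ at $a$ and $b$ and join $\gamma(a)$ to $\gamma(b)$ in $U$. Suppose that, for each $a\in K_{0}$, $\rho(a,b)\to0$ whenever $b\downarrow a$ in $K_{0}$.

Then for every $\varepsilon>0$ there are a compact $K\subset K_{0}$ with $\Leb^{1}(K_{0}\setminus K)<\varepsilon$ and a $C^{1}$ horizontal curve $\Gamma\colon[0,1]\to U$ with $\Gamma=\gamma$ and $\Gamma'=\gamma'$ on $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{join}, $\rho$ is finite. By the Arzel\`a--Ascoli theorem each set $\{\rho<c\}$ is $\sigma$-compact, so $\rho$ is Borel. Projections of Borel sets are Lebesgue measurable. Hence the functions
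\[a\mapsto\sup\{\min(1,\rho(a,b)):b\in K_{0},\ a<b<a+1/j\},\]
with $\sup\varnothing=0$, are measurable. They tend to zero as $j\to\infty$. By Egorov's theorem they do so uniformly on a compact $K\subset K_{0}$ with $\Leb^{1}(K_{0}\setminus K)<\varepsilon$.

Let $I=[\min K,\max K]$ and let $(a_{i},b_{i})$ be the components of $I\setminus K$. If there are infinitely many, then $\rho(a_{i},b_{i})\to0$. On $[a_{i},b_{i}]$ choose an admissible $\tilde u$ with $|\tilde u-u(a_{i})|\leq\rho(a_{i},b_{i})+1/i$, and let $\Gamma$ be its trajectory. On $K$ put $\tilde u=u$ and $\Gamma=\gamma$. Then $\tilde u$ is continuous on $I$, and $\Gamma$ stays in a compact subset of $U$.

In coordinates, $X_{\tilde u}(\Gamma)$ and $\gamma'$ agree on $K$ and have the same integral over each $(a_{i},b_{i})$. It follows that $\Gamma$ is an indefinite integral of $X_{\tilde u}(\Gamma)$. So $\Gamma$ is continuous, hence so is $X_{\tilde u}(\Gamma)$, and $\Gamma$ is $C^{1}$. Extend it to $[0,1]$ by Lemma \ref{join}.
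\end{proof}

\begin{proposition}\label{ae}
Suppose $\Delta$ is bracket generating and $\gamma\colon[0,1]\to M$ is horizontal. If $\gamma'(t)$ is flexible for almost every $t$, then $\gamma$ has Lusin approximations.
\end{proposition}

\begin{proof}
Cut $[0,1]$ into finitely many closed intervals, each mapped into a domain $U$ as above. In each, use Lusin's theorem to choose $K_{0}$ of almost full measure, consisting of Lebesgue points at which $\gamma'$ is flexible, with $u|_{K_{0}}$ continuous. Definition \ref{flexible} gives the hypothesis of Lemma \ref{glue}. The resulting curves agree with $\gamma$ at times as close as we like to each cut point, on both sides. Between two such times we connect them using Lemma \ref{join}.
\end{proof}

We next give a test for flexibility at a point $p$. For $w\in L^{1}([0,1],\R^{k})$ and small $r>0$, let $E_{r}(w)$ be the endpoint of the trajectory from $p$ of the control $w(\cdot/r)$ on $[0,r]$.

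\begin{lemma}\label{degree}
Suppose that, in some coordinates centred at $p$, there are invertible linear maps $D_{r}$ such that $D_{r}E_{r}$ converges as $r\downarrow0$, uniformly on bounded subsets of $L^{1}$, to a continuous map $E$. Suppose that for every $\eta>0$ there is a family of Lipschitz controls $w_{y}$, $y\in[-1,1]^{n}$, continuous in the uniform norm, such that:
\begin{itemize}
\item $w_{y}(0)=w_{y}(1)=u_{0}$ and $|w_{y}-u_{0}|\leq\eta$.
\item The map $y\mapsto E(w_{y})$ omits the value $E(u_{0})$ on the boundary of the cube and has nonzero degree at this value.
\end{itemize}
Then $X_{u_{0}}(p)$ is flexible.
\end{lemma}

\begin{proof}
Fix $\eta$ and such a family. Given $r,u,u_{1}$ as in Definition \ref{flexible}, put $\tilde w_{y}(t)=w_{y}(t)+t(u_{1}-u_{0})$. If $\delta$ is small, then $y\mapsto D_{r}E_{r}(\tilde w_{y})$ is uniformly close to $y\mapsto E(w_{y})$, and $D_{r}E_{r}(u(r\,\cdot))$ is close to $E(u_{0})$. By stability of the degree, $E_{r}(\tilde w_{y})=E_{r}(u(r\,\cdot))$ for some $y$. The control $\tilde w_{y}(\cdot/r)$ has the required end values and stays within $\eta+\delta$ of $u_{0}$.
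\end{proof}

The following lemma supplies the coordinates. It is also the basis of the negative results in Section \ref{secnegative}. We work in a chart and write $x(t)=\int_{0}^{t}u$ for a control $u$.

\begin{lemma}\label{height}
Suppose $\lambda$ annihilates $\Delta_{p}^{2}$. There is a quadratic polynomial $h$, depending continuously on $(p,\lambda)$, such that
\begin{equation}\label{hconditions}
h(p)=0,\qquad \mathrm{d}h(p)=\lambda,\qquad \mathrm{d}(X_{i}h)(p)=0\quad\mbox{for }1\leq i\leq k.
\end{equation}
For any smooth $h$ satisfying \eqref{hconditions}, the form $H(a,b,c)=X_{a}X_{b}X_{c}h(p)$ is symmetric in $a,b$ and
\begin{equation}\label{tauH}
\tau_{\lambda}(a,b,c)=H(a,b,c)-H(a,c,b).
\end{equation}
If $\sigma$ is the trajectory of $u$ from $p$ and $\ell=\int_{0}^{t}|u|$ is small, then
\begin{equation}\label{hformula}
h(\sigma(t))=\frac12\int_{0}^{t}H(x,x,u)+O(\ell^{4}).
\end{equation}
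\end{lemma}

\begin{proof}
The last condition in \eqref{hconditions} asks that
\[D^{2}h(X_{i}(p),z)=-\lambda(DX_{i}(p)z)\qquad\mbox{for all }z\in\R^{n}.\]
This prescribes $D^{2}h$ on $\Delta_{p}\times\R^{n}$. The prescription is symmetric on $\Delta_{p}\times\Delta_{p}$, because $\lambda([X_{i},X_{j}](p))=0$. We complete it to a symmetric form which vanishes on $\Delta_{p}^{\perp}\times\Delta_{p}^{\perp}$.

Since $X_{c}h$ and its differential vanish at $p$, the number $H(a,b,c)$ is the Hessian of $X_{c}h$ evaluated on $X_{a}(p),X_{b}(p)$. Also $[X_{b},X_{c}]X_{a}h(p)=0$, which gives \eqref{tauH}. Finally, $\sigma-p=X_{x}(p)+O(\ell^{2})$ on $[0,t]$. Taylor's formula gives $X_{i}h(\sigma)=\frac12H(x,x,e_{i})+O(\ell^{3})$. Multiply by $u_{i}$, sum and integrate to obtain \eqref{hformula}.
\end{proof}

Second order conditions were used in \cite{SS18} to verify strong pliability. We need a version which holds at a single, possibly singular, point, and we prove it directly.

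\begin{proposition}\label{second}
A nonzero horizontal vector which is not semidefinite is flexible.
\end{proposition}

\begin{proof}
Choose the frame so that the vector is $X_{1}(p)$. Let $\lambda_{1},\ldots,\lambda_{q}$ be a basis of the annihilator of $\Delta_{p}^{2}$. Complete it by $\mu_{1},\ldots,\mu_{\nu}$ to a basis of the annihilator of $\Delta_{p}$, so that $\nu+q=m$. As coordinates centred at $p$ take $k$ linear functions dual to the $X_{i}(p)$, the linear functions $\mu_{i}$, and the functions given by Lemma \ref{height} for the $\lambda_{i}$. Let $D_{r}$ divide these three groups by $r$, $r^{2}$ and $r^{3}$.

With the notation of Lemma \ref{height}, we have
\[\mu_{i}(\sigma(t)-p)=\int_{0}^{t}\mu_{i}(DX_{u}(p)X_{x}(p))+O(\ell^{3}).\]
Together with \eqref{hformula}, this shows that $D_{r}E_{r}$ converges as in Lemma \ref{degree} to
\[E(w)=\Big(x(1),\int_{x}\beta\Big),\qquad x(t)=\int_{0}^{t}w,\]
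where $\beta$ is a polynomial $1$-form on $\R^{k}$ with values in $\R^{m}=\R^{\nu}\times\R^{q}$. By \eqref{tauH}, its exterior derivative at $x$ is $\omega_{x}=\omega_{0}+\tau(x,\cdot,\cdot)$, where
\[\omega_{0}(b,c)=\big((\mu_{i}([X_{b},X_{c}](p)))_{i},0\big),\qquad \tau=\big(0,(\tau_{\lambda_{i}})_{i}\big).\]
For $\xi\in C_{c}^{\infty}((0,1),\R^{k})$, Stokes' theorem gives
\[\int_{te_{1}+\xi}\beta-\int_{te_{1}}\beta=\int_{0}^{1}\!\!\int_{0}^{1}\omega_{te_{1}+s\xi}(\xi,e_{1}+s\xi')\dd s\dd t.\]
This is a cubic polynomial in $\xi$. Its linear and quadratic parts are
\[F_{1}(\xi)=\int_{0}^{1}\omega_{te_{1}}(\xi,e_{1})\dd t,\qquad F_{2}(\xi)=\frac12\int_{0}^{1}\big(\omega_{te_{1}}(\xi,\xi')+\tau(\xi,\xi,e_{1})\big)\dd t.\]

We claim that no nonzero linear functional on $\R^{m}$ is nonnegative on all the vectors
\begin{equation}\label{generators}
\omega_{t_{0}e_{1}}(b,c),\qquad \tau(b,b,e_{1}),\qquad 0<t_{0}<1,\quad b,c\in\R^{k}.
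\end{equation}
By skew symmetry, such a functional vanishes on vectors of the first kind. So it vanishes on the values of $\omega_{0}$, which span $\R^{\nu}\times\{0\}$, and on the values of $\tau(e_{1},\cdot,\cdot)$. It therefore corresponds to a nonzero combination $\lambda$ of the $\lambda_{i}$ with $\tau_{\lambda}(e_{1},\cdot,\cdot)=0$ and $Q\geq0$, contrary to hypothesis. Hence finitely many vectors \eqref{generators} positively span $\R^{m}$. Positive spanning persists under small perturbations, so we may assume that the times $t_{0}$ which occur are distinct.

Fix a nonzero $\phi\in C_{c}^{\infty}(\R)$ with $\int\phi=\int t\phi=0$. For small $\kappa>0$ consider
\[\xi(t)=\phi'\Big(\frac{t-t_{0}}{\kappa}\Big)b+\phi\Big(\frac{t-t_{0}}{\kappa}\Big)c\qquad\mbox{or}\qquad \xi(t)=\phi\Big(\frac{t-t_{0}}{\kappa}\Big)b.\]
In both cases $F_{1}(\xi)=0$, because $\omega_{te_{1}}$ is affine in $t$. In the first case $F_{2}(\xi)\to\omega_{t_{0}e_{1}}(b,c)\int(\phi')^{2}$ as $\kappa\downarrow0$. In the second, $F_{2}(\xi)$ is a positive multiple of $\tau(b,b,e_{1})$ for any $t_{0}$. We thus find $\xi_{1},\ldots,\xi_{J}$ with disjoint supports such that $F_{1}(\xi_{j})=0$ and the $F_{2}(\xi_{j})$ positively span $\R^{m}$.

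Choose continuous $a_{j}\colon\R^{m}\to[0,\infty)$, for instance linear on each orthant, with $\sum a_{j}(z)F_{2}(\xi_{j})=z$. Let $\chi(t)=6t(1-t)$. For $(y,z)\in[-1,1]^{k}\times[-1,1]^{m}$ put
\[w_{y,z}=e_{1}+\varepsilon\sum_{j}\sqrt{a_{j}(z)}\,\xi_{j}'+\varepsilon^{2}\chi y.\]
Since $E$ is polynomial and the supports are disjoint,
\[E(w_{y,z})=E(e_{1})+\varepsilon^{2}(y,z+Ry)+O(\varepsilon^{3})\]
for a linear map $R$. For small $\varepsilon$ this map has degree one at $E(e_{1})$, and Lemma \ref{degree} applies.
\end{proof}

It remains to show that, generically, horizontal curves avoid critical directions. Locally, after permuting coordinates, a distribution on $\R^{k}\times\R^{m}$ has a unique frame of the form
\[X_{i}=(e_{i},A_{i}),\qquad A_{i}\colon\R^{n}\to\R^{m}.\]
We call this a \emph{graph frame}, and write $A=(A_{1},\ldots,A_{k})$ and $A_{u}=\sum u_{i}A_{i}$. All its brackets lie in $\{0\}\times\R^{m}$, so we can define $\R^{m}$-valued forms
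\begin{equation}\label{LT}
\begin{aligned}
L(b,c)&=[X_{b},X_{c}]=X_{b}A_{c}-X_{c}A_{b},\\
T(a,b,c)&=[X_{a},[X_{b},X_{c}]]=X_{a}(L(b,c))-DA_{a}(0,L(b,c)).
\end{aligned}
\end{equation}
We also view $L$ as a linear map $\Lambda^{2}\R^{k}\to\R^{m}$. The annihilator of $\Delta^{2}$ is then identified with that of $\im L$, and $\tau_{\lambda}=\lambda\circ T$.

Let $J^{l}$ be the vector space of Taylor polynomials of order $l$ of maps $A$, and let $j^{l}A(p)\in J^{l}$ be the jet at $p$. We write $J^{l}=J^{l-1}\times P^{l}$, where $P^{l}$ records the derivatives of order exactly $l$. Then $L$ is a polynomial on $J^{1}$ and $T$ is a polynomial on $J^{2}$. Let $\Omega$ be the $N$-dimensional space of skew bilinear forms on $\R^{k}$.

\begin{lemma}\label{algebra}
The following statements hold.
\begin{enumerate}
\item For a fixed $0$-jet, $L$ is a linear map of $P^{1}$ onto $\Omega\otimes\R^{m}$. For a fixed $1$-jet, $T$ is an affine map of $P^{2}$ onto $\W\otimes\R^{m}$.
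\item If $u,u'\in\R^{k}$ are independent, then $\tau\mapsto(\tau(u,\cdot,\cdot),\tau(u',\cdot,\cdot))$ maps $\W$ onto $\Omega\times\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement about $L$ is clear from \eqref{LT}. The linear part of $T$ is $G(a,b,c)-G(a,c,b)$, where $G(a,b,c)=D^{2}A_{c}(X_{a},X_{b})$ is an arbitrary form symmetric in $a,b$. A given $\tau\in\W\otimes\R^{m}$ arises from $G(a,b,c)=(\tau(a,b,c)+\tau(b,a,c))/3$.

For (2) we may take $u=e_{1}$ and $u'=e_{2}$. Through $x\mapsto\tau(x,\cdot,\cdot)$, the elements of $\W$ are the closed $2$-forms with linear coefficients, and $\tau(e_{i},\cdot,\cdot)$ is the derivative in $x_{i}$. If $i\neq j$ and $i\neq2$, then $\mathrm{d}(x_{1}x_{i}\dd x_{j})$ has zero derivative in $x_{2}$, and its derivative in $x_{1}$ is a nonzero multiple of $\mathrm{d}x_{i}\wedge\mathrm{d}x_{j}$. So the image contains $\Omega\times\{0\}$, and likewise $\{0\}\times\Omega$.
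\end{proof}

We use standard facts on dimension and stratification of semialgebraic sets \cite{BCR98}. Consider two properties of a semialgebraic set $Z\subset J^{l}\times S^{k-1}$.
\begin{itemize}
\item $Z$ is \emph{thin} if its fibre over each point of $J^{l-1}$, a subset of $P^{l}\times S^{k-1}$, has dimension less than $\dim P^{l}$.
\item $Z$ is \emph{necessary} if, for every graph frame and every horizontal curve $\gamma$ with control $u$, we have $(j^{l}A(\gamma(t)),u(t)/|u(t)|)\in Z$ for almost every $t$ at which $\gamma'(t)$ is critical.
\end{itemize}
We also use the following observation. If a curve $f$ is differentiable almost everywhere and $S$ is a submanifold, then $f'(t)$ is tangent to $S$ for almost every $t\in f^{-1}(S)$. This holds because $f^{-1}(S)$ has only countably many isolated points.

The next lemma is the only place where the hypotheses on $k$ and $n$ are used.

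\begin{lemma}\label{base}
If $k\geq3$ and $n\leq k^{2}-k+1$, there is a thin necessary set $Z_{2}\subset J^{2}\times S^{k-1}$.
\end{lemma}

\begin{proof}
Let $T_{u}\colon\Lambda^{2}\R^{k}\to\R^{m}/\im L$ be the map induced by $T(u,\cdot,\cdot)$. The vector $X_{u}$ is critical exactly when $T_{u}$ is not onto. Define $Z_{2}$ by the conditions
\[T_{u}\mbox{ is not onto},\qquad T_{u}|_{\ker L}=0.\]
The tangent space at $L$ to the manifold of maps of the same rank consists of the maps sending $\ker L$ into $\im L$. Apply the observation above to $L(\gamma(t))$. At almost every time, $X_{u}L$ sends $\ker L$ into $\im L$, and by \eqref{LT} this says that $T_{u}|_{\ker L}=0$. Hence $Z_{2}$ is necessary.

Fix a $1$-jet and $u\in S^{k-1}$. Let $\nu$ be the rank of $L$ and $q=m-\nu$. If $q=0$, the corresponding slice of $Z_{2}$ in $P^{2}$ is empty. Otherwise Lemma \ref{algebra} shows that $T_{u}$ is an affine function of $P^{2}$ which takes all values. The slice therefore has codimension at least
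\[q(N-\nu)+(\nu-q+1)=N+(q-1)(N-\nu-1).\]
If $\nu<N$, this is at least $N$, and $N\geq k$ because $k\geq3$. If $\nu=N$, it equals $2N-m+1$, which is at least $k$ because $m\leq(k-1)^{2}$. As $u$ ranges over a sphere of dimension $k-1$, the set $Z_{2}$ is thin.
\end{proof}

\begin{lemma}\label{step}
If $Z\subset J^{l}\times S^{k-1}$ is thin and necessary, there is a thin necessary set $Z'\subset J^{l+1}\times S^{k-1}$ which projects into $Z$.
\end{lemma}

\begin{proof}
Partition the projection of $Z$ to $J^{l}$ into finitely many smooth semialgebraic manifolds $S$ such that:
\begin{itemize}
\item The fibres of $Z$ over points of $S$ have constant dimension $d_{S}$.
\item The projection $S\to J^{l-1}$ has constant rank.
\end{itemize}
The nonempty fibres of $S\to J^{l-1}$ have dimension $e_{S}=\dim(T_{b}S\cap P^{l})$, independent of $b\in S$. Since $Z$ is thin,
\begin{equation}\label{count}
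d_{S}+e_{S}<\dim P^{l}.
\end{equation}

The derivative of $p\mapsto j^{l}A(p)$ in the direction $X_{u}(p)$ is a polynomial function $V(b,c,u)\in J^{l}$ of $u$ and of $j^{l+1}A(p)=(b,c)\in J^{l}\times P^{l+1}$. Put
\[Z'=\bigcup_{S}\{(b,c,u):b\in S,\ (b,u)\in Z,\ V(b,c,u)\in T_{b}S\}.\]
This set is semialgebraic and projects into $Z$. It is necessary, by the observation applied to $j^{l}A(\gamma(t))$.

Fix $(b,u)\in Z$ with $b\in S$. The component of $V(b,c,u)$ in $J^{l-1}$ does not depend on $c$. The component in $P^{l}$ is the contraction of $c$ with the nonzero vector $X_{u}$, and this maps $P^{l+1}$ linearly onto $P^{l}$. So the set of $c$ with $V(b,c,u)\in T_{b}S$ is either empty or an affine subspace of codimension $\dim P^{l}-e_{S}$. The fibre of $Z'$ over $b$ thus has dimension at most
\[d_{S}+\dim P^{l+1}-\dim P^{l}+e_{S}.\]
By \eqref{count}, this is less than $\dim P^{l+1}$.
\end{proof}

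\begin{proof}[Proof of Theorem \ref{positive}]
Lemmas \ref{base} and \ref{step} give thin necessary sets $Z_{2},Z_{3},\ldots$, each projecting into the previous one. Let $B_{l}$ be the projection of $Z_{l}$ to $J^{l}$. The fibres of $B_{l}$ over $J^{l-1}$ have positive codimension in $P^{l}$, and $B_{l+1}$ projects into $B_{l}$. By induction, $B_{l}$ has codimension at least $l-1$.

The bracket $(\mathrm{ad}\,X_{1})^{l}X_{2}$ depends on the $l$-jet, and the only derivative of $A_{2}$ of order $l$ in it is the summand $D^{l}A_{2}(X_{1},\ldots,X_{1})$. So these brackets, for $1\leq l\leq2n$, define a submersion $J^{2n}\to(\R^{m})^{2n}$. They fail to span $\R^{m}$ on an algebraic set of codimension $2n-m+1>n$. Let $B\subset J^{2n}$ be the union of this set and the closure of $B_{2n}$. It is closed, semialgebraic and of codimension greater than $n$.

Cover $M$ by a locally finite family of compact subsets of charts. Every $k$-plane in $\R^{n}$ is the graph, over some coordinate $k$-plane, of a matrix with entries in $[-1,1]$. Consider the $2n$-jets of distributions which are based in one of our compact sets and have, in the corresponding chart, such a presentation belonging to $B$. They form a closed subset of the jet bundle, contained in countably many submanifolds of codimension greater than $n$. By Thom's transversality theorem \cite{GG73}, the distributions whose jets avoid it form an open dense set.

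Such a distribution is bracket generating. Since $Z_{2n}$ is necessary, the velocity of any horizontal curve is critical only on a null set. By Lemma \ref{join} and Proposition \ref{second}, the velocity is flexible almost everywhere. Proposition \ref{ae} completes the proof.
\end{proof}

The same argument shows that bracket generating distributions are generic for all $2\leq k<n$.

\section{Curves Without Approximation in Higher Dimensions}\label{secnegative}

We now show that the bound in Theorem \ref{positive} is sharp and describe what happens beyond it. For a horizontal curve $\gamma\colon[0,1]\to M$, put
\[\mathcal{A}(\gamma)=\sup_{\Gamma}\Leb^{1}(\{t:\gamma(t)\in\Gamma([0,1])\}),\]
where $\Gamma\colon[0,1]\to M$ ranges over the $C^{1}$ horizontal curves. A curve with Lusin approximations has $\mathcal{A}(\gamma)=1$.

\begin{theorem}\label{negative}
Suppose $k\geq2$, $n\geq k^{2}-k+2$ and $\D_{k}(M)\neq\varnothing$.
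\begin{enumerate}
\item A generic $\Delta\in\D_{k}(M)$ has the Lusin property if and only if it has no definite vector. If it has one, then for every $\varepsilon>0$ there is a Lipschitz horizontal curve with $\mathcal{A}(\gamma)<\varepsilon$. This happens on a nonempty open set of distributions.
\item If $(k,n)\neq(2,4)$, every distribution in some nonempty open subset of $\D_{k}(M)$ has a Lipschitz horizontal curve with $\mathcal{A}(\gamma)=0$.
\item If $n\geq3N+k$, a generic distribution has a Lipschitz horizontal curve with $\mathcal{A}(\gamma)=0$. If $k$ is a power of two and $n>3N$, a generic distribution does not have the Lusin property.
\item If $n\leq3N$, or if $k=3$ and $n\leq11$, the Lusin property holds on a nonempty open subset of $\D_{k}(\R^{n})$.
\end{enumerate}
\end{theorem}

We call a smooth horizontal vector field \emph{definite} if its values are definite, with covectors $\lambda(p)$ which depend continuously on $p$. If $X$ is definite then so is $-X$, with the opposite covectors.

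Given a frame, a \emph{detour of size $a$} is the control which takes the values $e_{2}$, $-e_{1}$, $-e_{2}$ in turn, each for time $a$.

\begin{lemma}\label{barrier}
Suppose $X_{1}$ is definite on a compact subset $B$ of a chart. There are polynomials $h_{p}$, depending continuously on $p\in B$, and constants $c,C,\eta,r_{0}>0$ with the following properties. Let $\sigma$ be the trajectory from $p\in B$ of a control $u$ on $[0,t]$, where $t\leq r_{0}$.
\begin{enumerate}
\item If $|u-e_{1}|\leq\eta$, then $h_{p}(\sigma(t))\geq-Ct^{4}$.
\item If $u=e_{1}$ apart from one or more complete detours of size $a$, then $h_{p}(\sigma(t))\leq-ca^{3}+Ct^{4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h$ and $H$ from Lemma \ref{height} for the covector $\lambda(p)$. Since $\tau_{\lambda}(e_{1},\cdot,\cdot)=0$, the form $H(e_{1},\cdot,\cdot)$ is symmetric by \eqref{tauH}. So there is a unique symmetric trilinear form $S$ with $S(e_{1},\cdot,\cdot)=H(e_{1},\cdot,\cdot)$ which vanishes on $(e_{1}^{\perp})^{3}$. Transfer $S$ to $\Delta_{p}$ by the frame, and extend it to $\R^{n}$ by orthogonal projection. Let $h_{p}$ be $h$ minus the homogeneous cubic polynomial centred at $p$ with this third derivative.

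Then $h_{p}$ satisfies \eqref{hconditions}, and its form $H_{p}=H-S$ vanishes when either of the first two arguments is $e_{1}$. By \eqref{tauH}, $H_{p}(w,w,e_{1})=Q_{p}(w)$, the form of Definition \ref{critical}. Let $\xi$ be the projection of $x=\int u$ to $e_{1}^{\perp}$. Formula \eqref{hformula} becomes
\begin{equation}\label{barrierformula}
h_{p}(\sigma(t))=\frac12\int_{0}^{t}\big(u_{1}Q_{p}(\xi)+H_{p}(\xi,\xi,\xi')\big)+O(t^{4}),
\end{equation}
uniformly for $p\in B$ and $|u|\leq2$. The forms $Q_{p}$ are uniformly positive definite on $e_{1}^{\perp}$. In case (1) the integrand is therefore nonnegative if $\eta$ is small. In case (2), $\xi$ is a multiple of $e_{2}$ and vanishes outside the detours. On each detour the second term is the derivative of a multiple of $\xi_{2}^{3}$, so it integrates to zero. The first term integrates to $-a^{3}Q_{p}(e_{2})$.
\end{proof}

The idea of using two bad directions to obtain $\mathcal{A}(\gamma)=0$ is due to Speight and Zimmerman \cite{SZ26a}.

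\begin{proposition}\label{baire}
Suppose $\Delta$ has a local frame in which $X_{1}$ is definite. Then for every $\varepsilon>0$ there is a Lipschitz horizontal curve with $\mathcal{A}(\gamma)<\varepsilon$. If $X_{2}$ is also definite, there is one with $\mathcal{A}(\gamma)=0$.
\end{proposition}

\begin{proof}
Let $\mathcal{U}$ be the set of measurable controls $u\colon[0,1]\to\{\pm e_{1},\pm e_{2}\}$. It is complete in the $L^{1}$ metric. Fix a closed coordinate ball $B$ in the domain of the frame. After multiplying the frame by a small constant, the trajectory $\gamma_{u}$ from the centre of $B$ stays in $B$ for all $u\in\mathcal{U}$.

Let $\mathcal{B}=\{\pm e_{1}\}$ in the first case and $\mathcal{B}=\{\pm e_{1},\pm e_{2}\}$ in the second. For $e\in\mathcal{B}$, apply Lemma \ref{barrier} to a frame which starts with $X_{e}$, followed by whichever of $X_{1},X_{2}$ is not parallel to it. This gives functions $h^{e}_{p}$ and detours from $e$ with values in $\{\pm e_{1},\pm e_{2}\}$.

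For $u\in\mathcal{U}$ and $r>0$, let $G(u,r)$ be the set of $(t,\theta)\in[0,1]\times[1,2]$ such that either $u(t)\notin\mathcal{B}$, or
\[t+\theta r<1\qquad\mbox{and}\qquad h^{u(t)}_{\gamma_{u}(t)}(\gamma_{u}(t+\theta r))<-r^{7/2}.\]
Define
\[\mathcal{O}_{j}=\{u\in\mathcal{U}:\Leb^{2}(G(u,r))>1-1/j\mbox{ for some }0<r<1/j\}.\]

\medskip\noindent\emph{The set $\mathcal{O}_{j}$ is open.}
Suppose $u_{i}\to u$. The trajectories converge uniformly. Along a subsequence, for almost every $t$ we eventually have $u_{i}(t)=u(t)$. So almost every point of $G(u,r)$ eventually lies in $G(u_{i},r)$. By Fatou's lemma, $\Leb^{2}(G(u,r))$ is lower semicontinuous in $u$.

\medskip\noindent\emph{The set $\mathcal{O}_{j}$ is dense.}
It suffices to approximate a piecewise constant $v\in\mathcal{U}$. Let $r$ be small and $a=r^{9/8}$. Whenever $v$ has a constant value $e\in\mathcal{B}$ on $[ir,(i+1)r]$, replace it on $[ir,ir+3a]$ by the detour of size $a$ from $e$. The new control $u$ differs from $v$ on a set of measure $O(r^{1/8})$.

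For all $(t,\theta)$ outside a set of measure $O(r^{1/8})$, the control $v$ is constant on $[t,t+3r]$ and neither $t$ nor $t+\theta r$ lies in a detour. If also $u(t)\in\mathcal{B}$, at least one complete detour lies between these two times. Lemma \ref{barrier}(2) then gives, for small $r$,
\[h^{u(t)}_{\gamma_{u}(t)}(\gamma_{u}(t+\theta r))\leq-cr^{27/8}+16Cr^{4}<-r^{7/2}.\]
Hence $u\in\mathcal{O}_{j}$ for small $r$.

\medskip
By Baire's theorem, $\bigcap_{j}\mathcal{O}_{j}$ is dense. Take $u$ in this set and put $\gamma=\gamma_{u}$. We claim that for every $C^{1}$ horizontal curve $\Gamma$ the set
\[F=\{t:u(t)\in\mathcal{B},\ \gamma(t)\in\Gamma([0,1])\}\]
is null. The image under $\Gamma$ of $\{\Gamma'=0\}\cup\{0,1\}$ has zero length. Since $\gamma'\neq0$ almost everywhere, the area formula shows that its preimage under $\gamma$ is null. The rest of $\Gamma$ is covered by countably many embedded open $C^{1}$ arcs, so we may replace $\Gamma$ by one of them.

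Let $t\in F$ be a density point of $F$ with $\gamma'(t)=X_{u(t)}(\gamma(t))$. This vector is tangent to the arc. After an affine change of parameter, $\Gamma(0)=\gamma(t)$ and $\Gamma'(0)=\gamma'(t)$. For small $s>0$ with $t+s\in F$ we then have $\gamma(t+s)=\Gamma(s+o(s))$. The control of $\Gamma$ is continuous, so Lemma \ref{barrier}(1) gives
\[h^{u(t)}_{\gamma(t)}(\gamma(t+s))\geq-2Cs^{4}.\]
Thus, for small $r$, the pair $(t,\theta)$ can belong to $G(u,r)$ only if $t+\theta r\notin F$. The measure of such $\theta$ tends to zero with $r$. By dominated convergence,
\[\limsup_{r\downarrow0}\Leb^{2}(G(u,r))\leq1-\Leb^{1}(F).\]
The left side equals $1$ by the choice of $u$, which proves the claim.

In the second case the claim says that $\mathcal{A}(\gamma)=0$. In the first, we use density to choose $u$ with $\Leb^{1}(\{u\neq e_{1}\})<\varepsilon$.
\end{proof}

We next produce definite vector fields by perturbation. For a symmetric bilinear form $g$ on $\R^{k}$ and $z\in\R^{k}$, define an element of $\W$ by
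\[\tau^{g,z}(a,b,c)=g(a,b)\langle z,c\rangle-g(a,c)\langle z,b\rangle.\]
For a unit vector $u$, let $g_{u}(a,b)=\langle a,b\rangle-\langle a,u\rangle\langle b,u\rangle$ and $\tau^{u}=\tau^{g_{u},u}$. Then $\tau^{u}(u,\cdot,\cdot)=0$ and $\tau^{u}(w,w,u)=g_{u}(w,w)$. The forms $\tau^{u}(a,\cdot,\cdot)$ span a subspace of $\Omega$ of dimension $k-1$.

\begin{lemma}\label{perturb}
Suppose $n\geq k^{2}-k+2$, $s\in\{1,2\}$ and $m\geq N+s$. Let $\mathcal{V}_{s}$ be the interior in $\D_{k}(M)$ of the set of distributions having a local frame in which $X_{1},\ldots,X_{s}$ are definite. If $\Delta_{p}$ contains $s$ independent semidefinite vectors with independent covectors, then $\Delta$ lies in the closure of $\mathcal{V}_{s}$.
\end{lemma}

\begin{proof}
Use a graph frame near $p$. By Lemma \ref{algebra}, the map $(L,T)$ on $J^{2}$ is a submersion. So small changes of $(L,T)$ at $p$ are produced by small changes of $\Delta$ supported in a fixed ball.

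For $i\leq s$, write the vectors as $X_{u_{i}}(p)$, normalized so that $|u_{i}|=1$, and call the covectors $\lambda_{i}$. Since $m-s\geq N$, we can perturb $L$ to be injective while keeping $\lambda_{i}\circ L=0$. Extend to a basis $\lambda_{1},\ldots,\lambda_{q}$ of the annihilator of $\im L$. The hypothesis on $n$ says that
\[q=m-N\geq N-k+2.\]
The forms $\tau_{j}=\lambda_{j}\circ T$ can be varied independently in $\W$. We vary them in the linear space $\mathcal{T}$ defined by $\tau_{i}(u_{i},\cdot,\cdot)=0$ for $i\leq s$. Adding a small positive multiple of $\tau^{u_{i}}$ to $\tau_{i}$ makes each $X_{u_{i}}(p)$ definite.

For $i\leq s$ consider the condition
\begin{equation}\label{regular}
\mathrm{span}\big(\{\tau_{i}(a,\cdot,\cdot):a\in\R^{k}\}\cup\{\tau_{j}(u_{i},\cdot,\cdot):j\neq i\}\big)=\Omega.
\end{equation}
It is Zariski open in $\mathcal{T}$, and it holds somewhere. Indeed, $\tau_{i}=\tau^{u_{i}}$ provides $k-1$ dimensions. By Lemma \ref{algebra}(2), the other $q-1\geq N-k+1$ forms $\tau_{j}(u_{i},\cdot,\cdot)$ can be prescribed freely within $\mathcal{T}$. So after another small perturbation, which preserves definiteness, \eqref{regular} holds for all $i\leq s$.

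Injectivity of $L$ and \eqref{regular} imply that the map
\[\R^{k}\times(\R^{m})^{*}\to\Omega\times\Omega,\qquad(u,\lambda)\mapsto\big(\lambda\circ L,\ \lambda\circ T(u,\cdot,\cdot)\big)\]
is a submersion at its zero $(u_{i},\lambda_{i})$. By the implicit function theorem, this zero continues as a smooth function of $(L,T)$ on a neighbourhood of the present value. On a smaller neighbourhood, the quadratic forms stay positive definite and the $u_{i}$ stay independent. Any distribution whose pair $(L,T)$ at $p$ lies in this neighbourhood has $s$ independent definite vector fields near $p$. Hence the perturbed distribution belongs to $\mathcal{V}_{s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Let $\mathcal{V}_{0}$ be the set of distributions with no semidefinite vector. Normalizing $u$ and $\lambda$, we see that the existence of a semidefinite vector is a closed condition on $2$-jets. So $\mathcal{V}_{0}$ is open. A distribution in $\mathcal{V}_{0}$ satisfies $\Delta^{3}=TM$, since otherwise $\tau_{\lambda}=0$ for some $\lambda\neq0$. It has the Lusin property by Lemma \ref{join} and Propositions \ref{ae} and \ref{second}.

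\medskip\noindent\emph{Proof of (1) and (2).}
We have $m\geq2N-k+2\geq N+1$, and $m\geq N+2$ unless $(k,n)=(2,4)$. By Lemma \ref{perturb}, the open set $\mathcal{V}_{0}\cup\mathcal{V}_{1}$ is dense. Proposition \ref{baire} now gives the characterization in (1).

By cutting off $A$, any distribution can be changed in a ball so that $L=0$ and $T=0$ at the centre. There every nonzero horizontal vector is semidefinite, with any nonzero covector annihilating $\Delta$. By Lemma \ref{perturb}, $\mathcal{V}_{1}$ is nonempty, and so is $\mathcal{V}_{2}$ if $(k,n)\neq(2,4)$. Apply Proposition \ref{baire} again.

\medskip\noindent\emph{Proof of (3).}
For a unit vector $u$, let $\mathcal{E}_{u}$ be the direct sum of $\Omega$ and the space of traceless quadratic forms on $u^{\perp}$. Its dimension is $2N-1$. Define $\Phi_{u}\colon\W\to\mathcal{E}_{u}$ by
\[\Phi_{u}(\tau)=\big(\tau(u,\cdot,\cdot),\ \mbox{traceless part of }w\mapsto\tau(w,w,u)\mbox{ on }u^{\perp}\big).\]
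If $\lambda\neq0$ and $\Phi_{u}(\tau_{\lambda})=0$, then $X_{u}$ is semidefinite with covector $\lambda$ or $-\lambda$.

Suppose $n\geq3N+k$, and take any distribution and any point $p$. The annihilator of $\Delta_{p}^{2}$ has dimension at least $m-N\geq2N$. Choose a subspace $\Lambda$ of it of dimension $2N$. By Lemma \ref{algebra}, after a small perturbation the map
\[\lambda\mapsto(\tau_{\lambda}(e_{1},\cdot,\cdot),\tau_{\lambda}(e_{2},\cdot,\cdot))\]
is injective on $\Lambda$. By counting dimensions, there are nonzero $\lambda_{1},\lambda_{2}\in\Lambda$ with $\Phi_{e_{i}}(\tau_{\lambda_{i}})=0$. Injectivity forces them to be independent. By Lemma \ref{perturb}, $\mathcal{V}_{2}$ is dense.

Now suppose $k$ is a power of two and $n>3N$. It suffices to prove that $\mathcal{V}_{0}$ is empty. We adapt Stiefel's argument for nonsingular bilinear maps \cite[Section 4]{MS74}. The spaces $\mathcal{E}_{u}$ form a bundle $\mathcal{E}$ over $\R P^{k-1}$. Let $\zeta$ be the tautological line bundle. If $\Delta_{p}$ has no semidefinite vector, then $\lambda\mapsto\Phi_{u}(\tau_{\lambda})$ is injective for every $u$. Since $\Phi_{-u}=-\Phi_{u}$, the bundle $\mathcal{E}\otimes\zeta$ has at least $m-N\geq2N-k+1$ pointwise independent sections. A complement of their span has rank at most $k-2$, so the Stiefel--Whitney class $w_{k-1}(\mathcal{E}\otimes\zeta)$ vanishes.

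On the other hand, $\Sym^{2}\R^{k}\cong\Sym^{2}\zeta^{\perp}\oplus(\zeta\otimes\R^{k})$ is trivial of rank $N+k$. Tensoring with $\zeta$ and adding $\Omega\otimes\zeta$ gives
\[(\mathcal{E}\otimes\zeta)\oplus\zeta\oplus\R^{k}\cong\zeta^{\oplus(2N+k)}=\zeta^{\oplus k^{2}}.\]
Hence $w_{k-1}(\mathcal{E}\otimes\zeta)=\binom{k^{2}-1}{k-1}w_{1}(\zeta)^{k-1}$. The binomial coefficient is odd because $k^{2}$ is a power of two. This is a contradiction.

\medskip\noindent\emph{Proof of (4).}
Here $k\geq3$. Put $\tr\tau=\sum_{i}\tau(e_{i},e_{i},\cdot)$, and let $\W_{0}$ be the kernel of $\tr$ in $\W$. Note that $(\tr\tau)(u)$ is the trace of $w\mapsto\tau(w,w,u)$ on $u^{\perp}$.

We claim that $\Phi_{u}(\W_{0})=\mathcal{E}_{u}$. Given $(\omega,Q_{0})\in\mathcal{E}_{u}$, use Lemma \ref{algebra} to choose $\tau$ with $\tau(u,\cdot,\cdot)=\omega$. Adding $\tau^{g,u}$ for a suitable $g$ with $g(u,\cdot)=0$, we arrange that $\tau(w,w,u)=Q_{0}(w)$ on $u^{\perp}$. Then $(\tr\tau)(u)=0$. For $z\perp u$, the form $\tau^{g_{u},z}$ lies in $\ker\Phi_{u}$ and has trace $(k-2)\langle z,\cdot\rangle$. Adding one of these makes $\tr\tau=0$, as claimed.

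It follows that the semialgebraic cone $\mathcal{C}=\bigcup_{u}(\W_{0}\cap\ker\Phi_{u})$ has codimension at least $(2N-1)-(k-1)=2N-k$ in $\W_{0}$. Put $q=m-N$. If $n\leq3N$ then $q\leq2N-k$, so some $q$-dimensional subspace $W\subset\W_{0}$ meets $\mathcal{C}$ only at $0$. If $k=3$, then $\dim\W=8$ and $\dim\W_{0}=5=\dim\mathcal{E}_{u}$. So $\mathcal{C}=\{0\}$, and such a subspace exists whenever $q\leq5$, that is, whenever $n\leq11$.

By Lemma \ref{algebra}, there is a distribution near $0\in\R^{n}$ for which $L$ is injective at $0$ and $\lambda\mapsto\tau_{\lambda}$ is an isomorphism onto $W$. A traceless semidefinite quadratic form is zero. So a semidefinite vector at $0$ would give a nonzero element of $W\cap\mathcal{C}$. There is therefore none at $0$, and hence none in a small open ball. The ball is diffeomorphic to $\R^{n}$, so $\mathcal{V}_{0}$ is nonempty for $M=\R^{n}$.
\end{proof}

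\begin{remark}\label{stable}
Definite vectors occur on a nonempty open set of distributions whenever $n>k(k+1)/2$, that is, $m>N$. To see this, choose $A(p)=0$, $L$ injective and $\tau_{\lambda}=\tau^{u}$ at $p$. Extend $\lambda$ smoothly as an annihilator of $\Delta^{2}$. The differential of $\tau_{\lambda}(u,\cdot,\cdot)\in\Omega$ along $\{0\}\times\R^{m}$ can be prescribed through the third derivatives of $A$, and we make it onto. The zero of this function then persists under perturbation, and so does definiteness. By \eqref{barrierformula}, a definite vector is not flexible. The same formula holds without error term in the nilpotent approximation, where the vector is therefore not pliable. Theorem \ref{positive} holds in spite of such vectors, because no curve can follow them for positive time.
\end{remark}

\section{Lusin Approximation in Rank Two}

In rank two we can dispense with genericity. The relevant notion comes from Eliashberg and Thurston \cite{ET98}.

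\begin{definition}
A plane field on a $3$-manifold is \emph{locally a confoliation} if near each point it is the kernel of a $1$-form $\alpha$ such that $\alpha\wedge\mathrm{d}\alpha$ is a nonnegative multiple of some volume form.
\end{definition}

\begin{theorem}\label{ranktwo}
A bracket generating distribution of rank two in dimension $n\geq3$ has the Lusin property if and only if $n=3$ and it is locally a confoliation.
\end{theorem}

We first adapt the Engel construction of \cite{Spe16} so that the heights lie in a prescribed set. The extra generality is needed in Section \ref{secborel}.

\begin{lemma}\label{cantor}
Let $F\subset\R$ be compact and uncountable. Let $\Delta$ be bracket generating on a connected open subset of $\R^{n-2}\times\R\times\R$, with coordinates $(x,y,z)$, which contains $\Pi=\{0\}\times[0,1]\times F$. Suppose that:
\begin{itemize}
\item $\partial_{y}$ is horizontal at each point of $\Pi$.
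\item Each $C^{1}$ horizontal curve which starts in $\Pi$ with $y'(0)>0$ satisfies $z(t)\geq z(0)$ for small $t>0$.
\end{itemize}
Then some Lipschitz horizontal curve has no Lusin approximations.
\end{lemma}

\begin{proof}
Construct a Cantor set $K\subset[0,1]$ of positive measure by repeatedly removing middle intervals. Index the closed intervals of the construction by finite binary words $\iota$, and let $\ell_{\iota}$ be the length of the gap removed from the interval $\iota$.

Let $F_{0}\subset F$ be nonempty and perfect. Choose closed intervals $I_{\iota}$ whose interiors meet $F_{0}$, such that $I_{\iota0},I_{\iota1}\subset I_{\iota}$ are disjoint and $I_{\iota0}$ lies above $I_{\iota1}$. As $d$ is continuous, we can take $I_{\iota}$ so short that
\[|z-z'|\leq\ell_{\iota}^{2},\qquad d((0,y,z),(0,y,z'))\leq\ell_{\iota}\]
for $z,z'\in I_{\iota}\cap F$ and $y\in[0,1]$. Matching binary addresses defines a strictly decreasing map $g\colon K\to F$. Put $\gamma(t)=(0,t,g(t))$ for $t\in K$.

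If the longest common initial word of the addresses of $t,t'\in K$ is $\iota$, then $|t-t'|\geq\ell_{\iota}$. So $|g(t)-g(t')|\leq|t-t'|^{2}$, and $\gamma$ is Lipschitz on $K$ for $d$. Fill each gap $(a,b)$ of $K$ with a constant speed horizontal curve of length at most $2d(\gamma(a),\gamma(b))$. The resulting curve $\gamma$ is Lipschitz. Its derivative is $\partial_{y}$ almost everywhere on $K$, so it is horizontal.

Let $\Gamma$ be a $C^{1}$ horizontal curve and $K'=\{t\in K:\Gamma(t)=\gamma(t)\}$. Suppose $t\in K'$ is a limit from the right of points of $K'$. Then the $y$-coordinate of $\Gamma$ has derivative $1$ at $t$, so its $z$-coordinate is at least $g(t)$ just after $t$. This is impossible, because $g$ is strictly decreasing. Hence $K'$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
Suppose first that $n\geq4$. Since $\Delta$ is bracket generating, there is an open set on which $\Delta^{2}$ has rank three and $\Delta^{3}\neq\Delta^{2}$. On a smaller one, choose a smooth annihilator $\lambda$ of $\Delta^{2}$ for which the linear form $\vartheta(a)=\tau_{\lambda}(a,e_{1},e_{2})$ is nowhere zero. Let $u$ be a smooth generator of $\ker\vartheta$. Then $\tau_{\lambda}(u,\cdot,\cdot)=0$, and $Q(w)=\det(w,u)\vartheta(w)$ is nonzero on the line $\R^{2}/\R u$. So $X_{u}$ is definite, with covector $\lambda$ or $-\lambda$; compare the rigid curves of Bryant and Hsu \cite{BH93}. The Lusin property fails by Proposition \ref{baire}.

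From now on $n=3$. Let $X_{1}$ be a horizontal field transverse at $p$ to a surface $\Sigma$. Choose coordinates $(x_{2},x_{3})$ on $\Sigma$, centred at $p$, in which $\partial_{2}$ spans $\Delta\cap T\Sigma$. Extend them by the flow of $X_{1}$. Then $\Delta$ has the frame
\begin{equation}\label{normalform}
X_{1}=\partial_{1},\qquad X_{2}=\partial_{2}+P\partial_{3},\qquad P(0,x_{2},x_{3})=0.
\end{equation}
For $\alpha=\mathrm{d}x_{3}-P\dd x_{2}$ we have $\alpha\wedge\mathrm{d}\alpha=-\partial_{1}P\dd x_{1}\wedge\mathrm{d}x_{2}\wedge\mathrm{d}x_{3}$.

The function $P(x_{1},x_{2},0)$ is not flat at $0$. Otherwise the Taylor series of the third component of every bracket would be divisible by $x_{3}$, and the brackets would not span $T_{p}M$. In particular, $\alpha\wedge\mathrm{d}\alpha$ vanishes to at most finite order at each point of $M$.

\medskip\noindent\emph{Suppose $\Delta$ is locally a confoliation.}
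By Lemma \ref{join} and Proposition \ref{ae}, it suffices to show that $X_{1}(p)$ is flexible, as this can be any nonzero horizontal vector. After reversing $x_{3}$ if necessary, $\partial_{1}P\geq0$. Let $P_{0}(x_{1},x_{2})$ be the lowest homogeneous term of $P(x_{1},x_{2},0)$, of degree $j\geq1$. Then $\partial_{1}P_{0}\geq0$. This polynomial is nonzero, since $P_{0}(0,x_{2})=0$.

Along a trajectory from $p$ whose control has small $L^{1}$ norm $\ell$, Gronwall's inequality gives $x_{3}=O(\ell^{j+1})$. Hence $x_{3}=\int P_{0}\dd x_{2}+O(\ell^{j+2})$. So the convergence in Lemma \ref{degree} holds with $D_{r}=\mathrm{diag}(r^{-1},r^{-1},r^{-j-1})$ and
\[E(w)=\Big(x(1),\int_{x}P_{0}\dd x_{2}\Big),\qquad x(t)=\int_{0}^{t}w.\]
Let $\psi(t)=t^{2}(1-t)^{2}$. The polynomial $\partial_{1}P_{0}$ is positive almost everywhere. By Green's theorem, the last component of $E(e_{1}+s\psi'e_{2})$ is a strictly monotone function of $s$ which vanishes at $0$. With $\chi(t)=6t(1-t)$, put
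\[w_{y,z}=e_{1}+\varepsilon z\psi'e_{2}+\varepsilon'\chi y,\qquad(y,z)\in[-1,1]^{2}\times[-1,1].\]
The first two components of $E(w_{y,z})-E(e_{1})$ are $\varepsilon'y$. If $\varepsilon'>0$ is small in terms of $\varepsilon>0$, the last component has opposite signs on the faces $z=\pm1$. The degree is therefore $\pm1$, and Lemma \ref{degree} applies.

\medskip\noindent\emph{Suppose $\Delta$ is not locally a confoliation.}
In some chart, the coefficient $f$ of $\alpha\wedge\mathrm{d}\alpha$ satisfies
\[Y=\overline{\{f>0\}}\cap\overline{\{f<0\}}\neq\varnothing.\]
Choose $q\in Y$ at which the order of vanishing $j\geq1$ of $f$ is least. Some partial derivative $g$ of $f$ of order $j-1$ has $\mathrm{d}g(q)\neq0$, and by minimality $g$ vanishes on $Y$. The surface $\Sigma=\{g=0\}$ cuts a small neighbourhood of $q$ into two connected open halves which miss $Y$. The zeros of $f$ are nowhere dense, so each half lies in one of the two closed sets defining $Y$ and misses the other. Since $q\in Y$, we have $f\geq0$ on one half and $f\leq0$ on the other.

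A bracket generating plane field has no integral surface, so $\Delta$ is transverse to $\Sigma$ at some point $p$ of this neighbourhood. Use the coordinates \eqref{normalform} there. After reversing $x_{3}$ if necessary, $x_{1}\partial_{1}P\geq0$, and so $P\geq0$. Horizontal curves satisfy $x_{3}'=Px_{2}'$, and $\partial_{2}$ is horizontal along $\Sigma$. After rescaling $x_{2}$, Lemma \ref{cantor} applies with $F$ a small interval.
\end{proof}

Any plane field on a $3$-manifold can be changed in a ball so that $\alpha\wedge\mathrm{d}\alpha$ has a transverse zero. Such a zero persists under perturbation. Combining Theorems \ref{positive}, \ref{negative} and \ref{ranktwo}, we obtain the full range.

\begin{corollary}\label{threshold}
Suppose $2\leq k<n$ and $\D_{k}(M)\neq\varnothing$. The Lusin property is generic in $\D_{k}(M)$ if and only if $k\geq3$ and $n\leq k^{2}-k+1$.
\end{corollary}

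\section{Distributions Without a Pointwise Criterion in Higher Rank}\label{secborel}

One might hope to characterize the Lusin property of an arbitrary distribution by a condition on its brackets or its nilpotent approximation at each point. We show that this is impossible in every rank $k\geq3$.

Write points of $\R^{k+1}$ as $(x,y,z)\in\R^{k-1}\times\R\times\R$. For $\varphi\in C^{\infty}(\R)$, let $\Delta_{\varphi}$ be the kernel of
\[\mathrm{d}z-|x|^{2}\dd y-\varphi(z)(x_{1}\dd x_{2}-x_{2}\dd x_{1}).\]

\begin{theorem}\label{nocriterion}
The distribution $\Delta_{\varphi}$ is bracket generating of step at most three. It has the Lusin property if and only if $\varphi^{-1}(0)$ is countable. Consequently, for bracket generating distributions of rank $k\geq3$ on $\R^{k+1}$:
\begin{enumerate}
\item There is no set $\mathcal{J}$ of infinite jets such that the Lusin property holds exactly when the jet at every point belongs to $\mathcal{J}$.
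\item The distributions with the Lusin property do not form a Borel set for the topology of $C^{\infty}$ convergence on compact sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $(\theta_{1},\ldots,\theta_{k-1})=(-x_{2},x_{1},0,\ldots,0)$. A frame is given by
\[X_{i}=\partial_{x_{i}}+\varphi(z)\theta_{i}\partial_{z},\qquad Y=\partial_{y}+|x|^{2}\partial_{z}.\]
We have $[X_{i},Y]=(2x_{i}-|x|^{2}\varphi'\theta_{i})\partial_{z}$, so $\sum_{i}x_{i}[X_{i},Y]=2|x|^{2}\partial_{z}$. At points with $x=0$,
\[[X_{1},X_{2}]=2\varphi\,\partial_{z},\qquad[X_{1},[X_{1},Y]]=2\partial_{z}.\]
So the step is at most three, and it is two outside $\Sigma=\{x=0,\ \varphi(z)=0\}$. By Lemma \ref{join} and Proposition \ref{second}, all horizontal vectors based outside $\Sigma$ are flexible.

Suppose $\varphi^{-1}(0)$ is countable. Then $\Sigma$ is a countable union of lines, each an integral curve of $Y$. Let $\gamma$ be horizontal with control $u$. Partition $[0,1]$ into the preimages of these lines and the preimage of the complement of $\Sigma$. At almost every time at which $\gamma$ lies on one of the lines, $\gamma'$ is a multiple of $Y$, and we discard the exceptions. Choose a set $K_{0}$ of Lebesgue points of $u$, of measure close to $1$, which is a finite union of compact subsets of the parts and on which $u$ is continuous.

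We check the hypothesis of Lemma \ref{glue} at $a\in K_{0}$. If $\gamma(a)\notin\Sigma$, it follows from flexibility. Otherwise $\gamma(b)$ lies on the same line as $\gamma(a)$ for all $b\in K_{0}$ close to $a$. Let $v$ be the $Y$-component of $u$. Move along the line with velocity
\[v(a)+s(v(b)-v(a))+6\kappa s(1-s),\qquad s=\frac{t-a}{b-a},\]
where $\kappa$ is chosen so that this function has the same mean as $v$ on $[a,b]$. This joins $\gamma(a)$ to $\gamma(b)$ with the correct end velocities. As $a$ is a Lebesgue point and $v(b)\to v(a)$, we have $\kappa\to0$ when $b\downarrow a$ in $K_{0}$. Hence $\rho(a,b)\to0$, and Lemma \ref{glue} gives the Lusin property.

Suppose $\varphi^{-1}(0)$ is uncountable, and let $F$ be an uncountable compact subset of it. A $C^{1}$ horizontal curve with $z(0)\in F$ and $y'(0)>0$ satisfies, for small $t\geq0$,
\[z'=|x|^{2}y'+\varphi(z)(x_{1}x_{2}'-x_{2}x_{1}')\geq-C|z-z(0)|.\]
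Gronwall's inequality gives $z(t)\geq z(0)$. The Lusin property fails by Lemma \ref{cantor}.

To prove (1), note that $\Delta_{0}$ does not have the Lusin property. Its infinite jet at any point $(x,y,c)$ is also that of $\Delta_{\varphi}$ for $\varphi(z)=\exp(-(z-c)^{-2})$, and this distribution has the property. So every jet of $\Delta_{0}$ would belong to $\mathcal{J}$, a contradiction.

To prove (2), enumerate the bounded open intervals with rational endpoints as $I_{j}$. Choose smooth $\psi_{j}\geq0$, positive exactly on $I_{j}$, with $\|\psi_{j}\|_{C^{j}}\leq2^{-j}$. For compact $F\subset[0,1]$, let $\varphi_{F}$ be the sum of those $\psi_{j}$ for which $\overline{I_{j}}\cap F=\varnothing$. Its zero set is $F$. The map $F\mapsto\Delta_{\varphi_{F}}$ is Borel for the Hausdorff metric, being a pointwise limit of Borel maps. By a theorem of Hurewicz \cite[Theorem 27.5]{Kec95}, the countable compact subsets of $[0,1]$ do not form a Borel set. They are the preimage under this map of the distributions with the Lusin property, which gives (2).
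\end{proof}

\end{document}
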